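\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[sc]{mathpazo}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{Averaging and minimal metrics on topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C. Rosendal's theorem that the minimal metrics on a topological group are those in which the powers of small elements grow linearly.

The original argument builds a neighbourhood basis by recursion and feeds it into a sharp form of Kakutani's metrisation lemma. Both steps are replaced here by a finite average and an application of the Baire category theorem.
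\end{abstract}

\maketitle

This note concerns the comparison of left-invariant metrics on a topological group $G$ near the identity. Call a metric on $G$ {\em compatible} if it induces the given topology. By work of G. Birkhoff \cite{birkhoff} and S. Kakutani \cite{kakutani}, every first countable Hausdorff group has a compatible left-invariant metric $d$. Such metrics may differ greatly at small scales, as one sees by comparing $d$ with $\sqrt d$. To select one local Lipschitz class among them, C. Rosendal \cite{minimal} introduced the following notion.

\begin{defi}
A compatible left-invariant metric $d$ on $G$ is {\em minimal} if, given any compatible left-invariant metric $\partial$, one has $d\leqslant K\cdot\partial$ on $U\times U$ for some constant $K$ and some identity neighbourhood $U$.
\end{defi}

Since both metrics are left-invariant and every identity neighbourhood contains one of the form $U\inv U$, it is equivalent to ask that $d(g,1)\leqslant K\cdot\partial(g,1)$ for all $g$ in some identity neighbourhood. We shall use the definition in this form.

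Our purpose is to give a simpler proof of the main result of \cite{minimal}, which shows that minimality can be read off from the values of $d$ on cyclic subgroups.

\begin{thm}[C. Rosendal \cite{minimal}]\label{main}
Let $d$ be a compatible left-invariant metric on a topological group $G$ and write $|g|=d(g,1)$. Then each of the statements below implies the others.
\begin{enumerate}
\item The metric $d$ is minimal.
\item For some open $U\ni 1$ and all $g\in G$, $n\geqslant 1$,
$$
g,g^2,g^3,\ldots,g^n\in U\;\;\Rightarrow\;\; |g|\leqslant \frac1n.
$$
\item For some $\eps>0$, $K\geqslant 1$ and all $g\in G$, $n\geqslant 1$,
$$
|g|\leqslant\frac\eps n\;\;\Rightarrow\;\; n|g|\leqslant K|g^n|.
$$
\item For some open $U\ni1$, some $K\geqslant 1$ and all $g\in G$, $n\geqslant 0$,
$$
g,g^2,g^4,\ldots,g^{2^n}\in U\;\;\Rightarrow\;\; 2^n|g|\leqslant K|g^{2^n}|.
$$
\end{enumerate}
\end{thm}

The only earlier proof we know is that of \cite{minimal}, and it has two demanding steps. For (1)$\Rightarrow$(2), one must turn a sequence of elements violating (2) into a metric in which they are all much shorter than in $d$. This is done there by recursively fitting a neighbourhood basis around these elements and then invoking a quantitative version of Kakutani's metrisation lemma. Birkhoff's easier lemma loses too much for this, and the recent survey \cite{survey} calls Kakutani's improvement vital for the proof. For (3)$\Rightarrow$(4), all powers of $g$ up to $g^{2^n}$ are controlled by means of binary expansions and three nested neighbourhoods.

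The proof below uses no metrisation lemma. We shorten just one element, by an explicit average, and leave the rest to the Baire category theorem. That theorem is applied in a space of functions on $G$, so no completeness or separability is required of $G$ itself. As for (3)$\Rightarrow$(4), a direct induction avoids the intermediate powers altogether.

We begin with some elementary remarks. A {\em pseudolength} on $G$ is a function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(x\inv)=\ell(x)$ and $\ell(xy)\leqslant \ell(x)+\ell(y)$. Any bounded function $\phi\colon G\to\R$ gives rise to a bounded pseudolength
$$
\ell_\phi(x)=\sup_{y\in G}\big|\phi(yx)-\phi(y)\big|,
$$
where symmetry is seen by substituting $yx\inv$ for $y$ and subadditivity is the triangle inequality in $\R$. Plainly, $\norm{\ell_\phi-\ell_\psi}_\infty\leqslant 2\norm{\phi-\psi}_\infty$.

If $\phi$ is itself a pseudolength, then $|\phi(yx)-\phi(y)|\leqslant\phi(x)$, with equality at $y=1$, and so $\ell_\phi=\phi$. The same inequality shows that a pseudolength is continuous once it is continuous at $1$.

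Let $\cL$ be the set of bounded continuous pseudolengths on $G$. It contains $0$ and is closed under sums, positive multiples and uniform limits. In particular, it is a non-empty complete metric space for the distance $\norm{\ell-\ell'}_\infty$.

\begin{lemma}\label{average}
Suppose that $\ell\in\cL$, $g\in G$ and $\ell(g^i)\leqslant\eta$ for $i=1,\ldots,n$. Then some $\ell'\in\cL$ satisfies
$$
\norm{\ell'-\ell}_\infty\leqslant 2\eta\qquad\text{and}\qquad \ell'(g)\leqslant\frac\eta n.
$$
\end{lemma}

\begin{proof}
Take $\ell'=\ell_\phi$, where
$$
\phi(y)=\frac1n\sum_{i=0}^{n-1}\ell(yg^i).
$$
As $\ell'(x)\leqslant\frac1n\sum_{i=0}^{n-1}\ell(g^{-i}xg^i)$, which tends to $0$ when $x\to1$, we have $\ell'\in\cL$. Next, $\norm{\phi-\ell}_\infty\leqslant\eta$, whence $\norm{\ell'-\ell}_\infty\leqslant2\eta$ by the remarks above. Finally, the sum telescopes to give
$$
\big|\phi(yg)-\phi(y)\big|=\frac1n\big|\ell(yg^n)-\ell(y)\big|\leqslant\frac\eta n
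$$
for every $y\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2): For $k\geqslant1$, let $\cO_k$ consist of those $\ell\in\cL$ for which
\begin{itemize}
\item[(a)] $\ell$ is bounded below by a positive constant on $\{x\in G: |x|\geqslant 1/k\}$, and
\item[(b)] $k\ell(x)<|x|$ for some $x$ with $|x|<1/k$.
\end{itemize}
Both properties survive small uniform perturbations, so $\cO_k$ is open in $\cL$. No $\ell$ lies in every $\cO_k$. Indeed, (a) and the continuity of $\ell$ would make $\partial(x,y)=\ell(y\inv x)$ a compatible left-invariant metric, and (b) would then contradict the minimality of $d$.

By the Baire category theorem, some $\cO_k$ therefore fails to be dense. Choose $\ell\in\cL$ and $0<\eta\leqslant\frac1{2k}$ so that the closed ball of radius $3\eta$ about $\ell$ misses $\cO_k$. We check that (2) holds for
$$
U=\{x\in G: |x|<1/k \text{ and } \ell(x)<\eta\}.
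$$
Given $g,g^2,\ldots,g^n\in U$, let $\ell'$ be provided by Lemma \ref{average} and put
$$
\ell''(x)=\ell'(x)+\frac\eta n\min\{|x|,1\}.
$$
Then $\ell''\in\cL$ is within $3\eta$ of $\ell$ and satisfies (a), so it cannot satisfy (b). As $|g|<1/k$, we conclude that
$$
|g|\leqslant k\ell''(g)\leqslant\frac{2k\eta}n\leqslant\frac1n.
$$

(2)$\Rightarrow$(3): Choose $0<\eps\leqslant1$ so that $U$ contains all $x$ with $|x|\leqslant2\eps$. Suppose that $0<|g|\leqslant\eps/n$, whence $|g^s|\leqslant\eps$ for $1\leqslant s\leqslant n$, and let $m$ be the integer part of $\frac1{n|g|}$. Since $|g|>\frac1{(m+1)n}$, condition (2) yields some $1\leqslant j\leqslant(m+1)n$ with $g^j\notin U$. Writing $j=qn+s$ with $0\leqslant q\leqslant m$ and $1\leqslant s\leqslant n$, we get
$$
2\eps<|g^j|\leqslant q|g^n|+|g^s|\leqslant\frac{|g^n|}{n|g|}+\eps.
$$
Thus (3) holds with $K=1/\eps$.

\medskip

(3)$\Rightarrow$(4): Keep the constant $K$ of (3) and let $U=\{x\in G:|x|<\frac{\eps}{2K^2}\}$. We prove (4) for all $g$ by induction on $n$, the case $n=0$ being trivial. Let $n\geqslant1$ and $g,g^2,g^4,\ldots,g^{2^n}\in U$. Applying first (3) with exponent $2$ and then the induction hypothesis to $g^2$, we find that
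$$
2^n|g|\leqslant K\cdot 2^{n-1}|g^2|\leqslant K^2|g^{2^n}|\leqslant\eps.
$$
Hence (3) also applies with exponent $2^n$, and it gives $2^n|g|\leqslant K|g^{2^n}|$.

\medskip

(4)$\Rightarrow$(1): Given a compatible left-invariant metric $\partial$, choose $\eta>0$ so that $\partial(x,1)\leqslant\eta$ implies both $x\in U$ and $|x|\leqslant1$. If $0<\partial(g,1)\leqslant\eta$, take $n\geqslant0$ with $\eta/2<2^n\partial(g,1)\leqslant\eta$. Then $g,g^2,g^4,\ldots,g^{2^n}$ are all within $\partial$-distance $\eta$ of $1$, so (4) gives
$$
d(g,1)\leqslant\frac K{2^n}\leqslant\frac{2K}\eta\cdot\partial(g,1).
$$
Therefore $d$ is minimal.
\end{proof}

In \cite{survey}, the theorem is stated with a variant of (3), in which the hypothesis $|g|\leqslant\eps/n$ is replaced by the requirement that $g,g^2,\ldots,g^n$ lie in a fixed identity neighbourhood. This version has been proved too. It evidently implies (3), and our derivation of (3) from (2) used the hypothesis only to know that $|g^s|\leqslant\eps$ for $1\leqslant s\leqslant n$.

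The category argument also shows that a single metric can witness countably many failures of minimality.

\begin{cor}
Suppose that $d_1,d_2,\ldots$ are compatible left-invariant metrics on $G$, none of which is minimal. Then there is a compatible left-invariant metric $\partial$ for which none of the maps ${\rm id}\colon(G,\partial)\to(G,d_j)$ is Lipschitz near the identity.
\end{cor}

\begin{proof}
Let $\cO_{j,k}\subseteq\cL$ be the open set $\cO_k$ defined from $d_j$. In the proof above, (2) was deduced solely from the fact that some $\cO_k$ is not dense. As each $d_j$ fails (2), all the $\cO_{j,k}$ are dense and so have a common element $\ell$. Take $\partial(x,y)=\ell(y\inv x)$.
\end{proof}

We close with the origins of the ideas used. The cycle of implications and the strategy of shortening the elements that violate (2) come from \cite{minimal}. Our proof of (4)$\Rightarrow$(1) is the one given there, and our proof of (2)$\Rightarrow$(3) is a condensed form of the argument there. The pseudolengths $\ell_\phi$ are a classical device. They are used systematically, together with smoothing by convolution against Haar measure, in T. Tao's account \cite{tao} of A. Gleason's work \cite{gleason} on Hilbert's fifth problem. The telescoping average is the usual way of producing almost invariant vectors, as in the Markov--Kakutani fixed point theorem. Lastly, the appeal to Baire category is modelled on the proof of the uniform boundedness principle of S. Banach and H. Steinhaus \cite{banach}. Category in spaces of group norms has been studied for other purposes by M. Doucha \cite{doucha}.

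\end{document}
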